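\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[A short proof of the second order estimate]{A short proof of the second order estimate on transition layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of a theorem of Wang and Wei: in dimensions $n\le 10$, a uniform curvature bound on the transition layers of stable solutions to the Allen-Cahn equation improves to a uniform $C^{2,\theta}$ bound, and the mean curvature of the layers is $O(\eps)$. Two arguments replace the Lyapunov-Schmidt reduction. The Toda system is obtained from a maximum principle for Modica's function. Its stability is obtained from a single test function, built from a directional derivative of the solution.
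\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}
We consider solutions of the Allen-Cahn equation
\begin{equation}\label{AC}
\eps^2\Delta u_\eps=W'(u_\eps),\qquad |u_\eps|<1\quad\text{in }B_1\subset\R^n,
\end{equation}
where the potential $W\in C^3([-1,1])$ satisfies
\begin{itemize}
\item $W>0$ in $(-1,1)$, $W(\pm1)=W'(\pm1)=0$ and $W''(\pm1)=1$;
\item the only critical point of $W$ in $(-1,1)$ is $0$, and $W''(0)<0$.
\end{itemize}
We call $u_\eps$ stable if $\int\eps^2|\nabla\varphi|^2+W''(u_\eps)\varphi^2\ge0$ for all Lipschitz functions $\varphi$ with compact support in $B_1$. Where $\nabla u_\eps\ne0$, put
\[
\nu_\eps:=\frac{\nabla u_\eps}{|\nabla u_\eps|},\qquad H_\eps:=\Div\nu_\eps,\qquad
|B(u_\eps)|^2:=|\nabla\nu_\eps|^2=\frac{|\nabla^2u_\eps|^2-|\nabla|\nabla u_\eps||^2}{|\nabla u_\eps|^2}.
\]
Thus $H_\eps$ is the mean curvature of the level sets, and $|B(u_\eps)|$ bounds their second fundamental form.

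Our purpose is to give a new proof of the following result.

\begin{thm}[Wang and Wei \cite{WW}]\label{main}
Let $2\le n\le10$, $\theta\in(0,1)$, $0<b_1\le b_2<1$ and $\Lambda>0$. There are positive constants $C$ and $\eps_*$, depending only on these data and on $W$, with the following property. Let $\eps\le\eps_*$ and let $u_\eps$ be a stable solution of \eqref{AC} such that
\begin{equation}\label{hyp}
\nabla u_\eps\ne0\quad\text{and}\quad|B(u_\eps)|\le\Lambda\qquad\text{in }\{|u_\eps|\le1-b_2\}.
\end{equation}
Then for every $|t|\le1-b_1$, the set $\{u_\eps=t\}\cap B_{1/2}$ is a regular hypersurface, its second fundamental form is bounded by $C$ in $C^\theta$, and on it
\begin{equation}\label{Hbound}
|H_\eps|\le C\eps,\qquad [H_\eps]_{C^\theta}\le C\eps^{1-\theta}.
\end{equation}
\end{thm}

We make a few comments on the statement and on earlier work.

\begin{rmk}
\begin{itemize}
\item As in \cite{WW}, the estimate is interior, H\"older norms are taken along the hypersurface, and there is no assumption on the energy or on the number of layers. The first arXiv version of \cite{WW} has the weaker bound $|H_\eps|\le C\eps(\log|\log\eps|)^2$. The extra factor was removed in the published version; see the account in \cite[Section 1]{DDPS}.

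\item The condition $W''(0)<0$ is used in the proof of \cite[Lemma 2.1]{WW}, as the instability of the constant solution $0$. It cannot be omitted. If $W''(0)=0$, then for each $\eps$ there are stable solutions close to a very small multiple of the harmonic function $x_n+(x_1^2-x_n^2)/4$, whose zero set is not minimal.

\item The case $n=2$ goes back to Wang and Wei \cite{WW1}, and the case $n=3$, on manifolds, to Chodosh and Mantoulidis \cite{CM}. Dey, Du, Parise and Sarnataro \cite{DDPS} treat the Neumann problem. These proofs, like that of \cite{WW}, rest on a Lyapunov-Schmidt reduction in Fermi coordinates. The theorem is an input to the recent classification results \cite{CFFFS,L1,L2}.

\item For the free boundary version of \eqref{AC}, in which layers do not interact, An-Lacroix \cite{An} obtained second order estimates directly from a scalar elliptic equation for the size of the gradient. Section \ref{sec:toda} is close in spirit to that work.
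\end{itemize}
\end{rmk}

\subsection{Outline of proof}
We stretch the variables by $1/\eps$, so that layers have unit width and curvature $O(\eps)$. The strategy is that of \cite{WW}: derive a Toda system for the sheets of the zero set, show that it inherits stability, and conclude that the sheets are far apart. What changes is the way the first two steps are carried out.

\medskip\noindent
{\bf Step 1. The Toda system.} The function $P=\frac12|\nabla u|^2-W(u)$ of Modica \cite{Mo} satisfies $\nabla u\cdot\nabla P=-|\nabla u|^3H$. It also solves a linear equation without zeroth order term, whose right hand side is \emph{quadratic} in the horizontal derivatives of $u$. In the middle of a gap of width $D$, $P$ is close to a known multiple of $e^{-D}$. So the maximum principle determines $P$ across a layer, and with it $H$, up to the natural error $\eps^2$.

\medskip\noindent
{\bf Step 2. The stability condition.} The derivative $\partial_nu$ is an exact Jacobi field, and it changes sign between two neighboring sheets. We test the second variation with $|\partial_nu|$, after replacing it near its corner by $\lambda\sqrt{2W(u)}$, with $\lambda<1$ close to $1$. The energy gained at the corner is the interaction term of the Toda system, up to the factor $\lambda$.

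\medskip\noindent
{\bf Step 3. The distance bound.} At a point where the interaction is almost maximal, Farina's integral estimate \cite{Fa} and the mean value inequality show that $e^{-D}\le C\eps^2$. This is the only place where $n\le10$ is needed.

\medskip
Since Steps 1 and 2 start from exact identities, they only require knowledge of $u$ up to a relative error $o(1)$, which comparison functions provide. We therefore need no Fermi coordinates, no shifted approximate solution with orthogonality conditions, no inner-outer estimates, and no iteration of decay estimates.

Several ingredients are borrowed. Lemmas \ref{lem:1d} and \ref{lem:sheets} are essentially those of \cite[Section 2]{WW}, and we reprove them. The use of Farina's estimate and of the distance between sheets as the unknown also comes from \cite{WW}; for the latter see also \cite{CM}. A blow-up argument was already used in \cite{DDPS} in place of the small regularity theorem of \cite{WW}. Testing stability with first derivatives of $u$ goes back to Sternberg and Zumbrun \cite{SZ}. Equations for normalized forms of Modica's function, and the test function $\sqrt{2W(u)}$, appear for other purposes in \cite{L1,L2}. The only results used without proof are standard facts on linear elliptic equations and on distance functions.

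\medskip
Constants $c,C>0$ depend only on $n,W,b_2,\Lambda$ unless otherwise indicated, and $X\simeq Y$ means $cY\le X\le CY$. We always take $\eps$ small. The symbol $o(1)$ denotes a quantity that tends to $0$ with $\eps$, uniformly in the solution and in the point, when all other parameters are fixed. We write $o(X)=o(1)X$.

\section{Preliminary analysis}\label{sec:prelim}

Let $R=1/\eps$, $u(x)=u_\eps(\eps x)$, $\nu=\nabla u/|\nabla u|$, $H=\Div\nu$ and $Z=\{u=0\}$. Then in $B_R$
\[
\Delta u=W'(u),\qquad Q(\varphi):=\int|\nabla\varphi|^2+W''(u)\varphi^2\ge0,
\]
and $|\nabla\nu|\le\Lambda\eps$ in $\{|u|\le1-b_2\}$. Interior estimates bound $u$ in $C^3(B_{R-1})$. The hypotheses are preserved if $u$ and $W$ are replaced by $-u$ and $W(-\,\cdot)$. We refer to this as \emph{symmetry}.

Put $F=\sqrt{2W}$, and let $g$ be the one dimensional solution: $g'=F(g)$, $g(0)=0$. We write $\sigma=\int_\R g'^2=\int_{-1}^1F$ and $A_\pm=\lim_{t\to\infty}e^t(1\mp g(\pm t))$. The elementary properties of $F$ and $g$ are listed in Appendix \ref{sec:app}.

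\begin{lem}\label{lem:1d}
Take any sequence of such solutions with $\eps\to0$, and points $x_\eps\in B_{0.95R}$. A subsequence of $u(x_\eps+\cdot)$ converges in $C^2_{loc}(\R^n)$ to $\pm1$, or to $g(e\cdot x+t)$ with $|e|=1$ and $t\in\R$.
\end{lem}

\begin{proof}
A subsequence converges to a stable entire solution $v$ with $|v|\le1$. Suppose first that $|v|\ge1-b_2$ everywhere, say $v\ge1-b_2$. A limit of translates of $v$ attains the value $\inf v$, so $W'(\inf v)\ge0$. Hence $v\equiv1$.

Otherwise $v$ is not constant, because $0$ is unstable. Then there is a ball in which $|v|<1-b_2$ and $\nabla v\ne0$. In this ball $\nabla v/|\nabla v|$ is a constant vector $e$. The derivatives of $v$ orthogonal to $e$ solve $\Delta\varphi=W''(v)\varphi$ and vanish in a ball, so they vanish identically by unique continuation \cite{Ar}. Thus $v$ is a function of $e\cdot x$, and it is stable as a function of one variable. Since $v$ is bounded, the constant $2W(v)-v'^2$ is nonnegative. If it were positive, $v$ would be periodic, and the Jacobi field $v'$ would have infinitely many zeros, contradicting stability. So $v'=\pm F(v)$.
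\end{proof}

In particular, for every fixed $L$ and every $x_0\in Z\cap B_{0.95R}$,
\begin{equation}\label{close}
\big\|u-g\big(\nu(x_0)\cdot(x-x_0)\big)\big\|_{C^2(B_L(x_0))}=o(1).
\end{equation}

We will use the following comparison principle twice:
\begin{equation}\label{principle}
\text{if $f\le1$ in $\overline{B_r(x)}$ and $\Delta f\ge f/2$ in $\{f>0\}$, then $f(x)\le Ce^{-r/2}$.}
\end{equation}
Here $f$ is continuous. To prove it, compare $f(x+\xi)$ with a multiple of $\int_{S^{n-1}}e^{\xi\cdot\omega/\sqrt2}d\omega$. This radial function solves $\Delta f=f/2$ and is at least $ce^{|\xi|/2}$.

By Lemma \ref{lem:1d}, at points of $B_{0.95R}$ whose distance to $Z$ exceeds a large constant, $|u|$ is so close to $1$ that $\Delta(1-|u|)\ge(1-|u|)/2$. Hence \eqref{principle} and interior estimates give
\begin{equation}\label{decay}
1-|u|+|\nabla u|+|\nabla^2u|\le Ce^{-d/2}\quad\text{in }B_{0.9R},\qquad d:=\min\{\dist(\cdot,Z),R/20\}.
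\end{equation}

Orthonormal coordinates $x=(y,z)\in\R^{n-1}\times\R$ are \emph{adapted to} $x_0\in Z$ if $x_0=0$ and $\nu(x_0)=e_n$. We then write $\cC_r=\{|y|<r,\ |z|<r\}$, and denote derivatives in $y$ by $\nabla'$ and $\Delta'$.

\begin{lem}\label{lem:sheets}
There is $c_0>0$ such that the following holds in coordinates adapted to any $x_0\in Z\cap B_{7R/8}$. If $1\le r\le c_0R$, every point of $Z\cap\cC_r$ lies on a graph $\{z=f(y),\ |y|<r\}\subset Z$ with
\[
|\nabla f|\le C\sqrt{\eps r},\qquad|\nabla^2f|\le C\eps.
\]
\end{lem}

\begin{proof}
By the curvature bound, through each $x\in Z\cap B_{0.9R}$ there passes a graph $\Gamma(x)\subset Z$ over a disc of radius $cR$ in the tangent plane, with second derivatives $O(\eps)$. Let $x\in Z\cap\cC_r$, let $\vartheta$ be the angle between its tangent plane and $\{z=0\}$, and put $s=\sqrt{r/\eps}$. Then $r\le s\le\sqrt{c_0}R$ and $\eps s^2=r$.

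The part of $\Gamma(x)$ over the disc of radius $s$ is connected, lies in $\cC_{Cs}$, and reaches the heights $\pm s\sin\vartheta+O(r)$. In $\cC_{Cs}$ the graph $\Gamma(x_0)$ has height $O(r)$. Since $Z$ is embedded, this part of $\Gamma(x)$ is contained in $\Gamma(x_0)$ or stays on one side of it. In both cases $s\sin\vartheta\le Cr$, that is, $\sin\vartheta\le C\sqrt{\eps r}$. For $c_0$ small, $\Gamma(x)$ therefore contains the required graph.
\end{proof}

We call these graphs \emph{sheets}. Distinct sheets are disjoint, hence ordered, and $u$ changes sign across each of them. By \eqref{close}, the distance between two of them tends to infinity as $\eps\to0$.

\section{The solution between two sheets}\label{sec:gap}

Put $\ell=|\log\eps|^2$, so that $e^{-c\ell}$ is smaller than any power of $\eps$. For $x\in Z\cap B_{7R/8}$ define the widths of the two adjacent gaps, and the corresponding interactions, by
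\[
D_\pm(x):=\inf\{t\in(0,10\ell]:u(x\pm t\nu(x))=0\},\qquad p_\pm(x):=2A_\pm^2e^{-D_\pm(x)},\qquad p:=p_++p_-.
\]
Here $\inf\emptyset=\infty$. By \eqref{close}, $p=o(1)$.

Fix $x_0\in Z\cap B_{7R/8}$ and adapted coordinates. With $D=D_+(x_0)$ and $g(\infty)=1$, set
\[
U(z):=g(z)+g(D-z)-1,\qquad S(z):=A_+\big(e^{-z}+e^{z-D}\big).
\]

\begin{lem}\label{lem:gap}
In $B_\ell\cap\{-1\le z\le D+1\}$ we have
\begin{equation}\label{profile}
|u-U|+|\nabla(u-U)|+|\nabla^2(u-U)|=o(S).
\end{equation}
Moreover, in this region $F(u)\simeq S$, and for any unit vector $e=e_n+o(1)$,
\begin{equation}\label{ratio}
\frac{\partial_eu}{F(u)}=\tanh\Big(\frac D2-z\Big)+o(1).
\end{equation}
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:sheets} with $r=11\ell$. The sheets have slope $o(1)$ and oscillation $O(\eps^{1/2}\ell^{3/2})=o(1)$. So the sheet through $0$ is $o(1)$-close to $\{z=0\}$. The next one above is $o(1)$-close to $\{z=D\}$ if $D<\infty$, and does not meet $B_{10\ell-1}$ if $D=\infty$. For each fixed $L$, \eqref{close} now gives \eqref{profile} at the points of $B_{9\ell}$ with $-1\le z\le L+1$ or $D-L-1\le z\le D+1$.

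Fix a small $\delta>0$, take $L=L(\delta)$ large, and let $\Omega=B_{9\ell}\cap\{L<z<D-L\}$. In $\Omega$ the function $v=1-u$ is small by \eqref{decay}. It solves
\[
\Delta v=N(v),\qquad\text{where }N(v):=-W'(1-v)=v+O(v^2),
\]
and $N'\ge1/2$ near $0$. Put $S_\pm=(1\pm\delta)S\mp C_1S^2$. Since $S''=S$ and $(S^2)''\ge2S^2$, we can fix $C_1$ so that $S_+''\le N(S_+)$ and $S_-''\ge N(S_-)$ wherever $S$ is small.

For $L$ large, $C_1S\le\delta/2$ in $\Omega$, and by \eqref{close} and \eqref{expansion} we have $|v-S|<\delta S/2$ on the flat parts of $\partial\Omega$. Hence $S_-<v<S_+$ there. The positive parts of $v-S_+$ and $S_--v$, extended by zero to the rest of $B_{9\ell}$, therefore satisfy the hypotheses of \eqref{principle}. In $B_{2\ell}$ they are at most $Ce^{-7\ell/2}=o(S)$. Thus $|v-S|\le2\delta S$ in $\Omega\cap B_{2\ell}$.

We have $\Delta(v-S)-(v-S)=N(v)-v$. By the gradient estimate for $v$, the right hand side and its gradient are $O(S^2)$. Schauder estimates then bound $v-S$ and its first two derivatives by $C\delta S$ in $B_\ell\cap\{L+1\le z\le D-L-1\}$. By \eqref{expansion}, $1-U-S$ and its first two derivatives are $O(S^2)=O(\delta S)$ there. As $\delta$ is arbitrary, \eqref{profile} follows.

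It remains to check the last two claims with $U$ in place of $u$. At bounded distance from $z=0$ or $z=D$ they follow from $g'=F(g)$. For $L\le z\le D-L$ we have $F(U)=S+O(S^2)$ and $U'=-S'+O(S^2)$, where $S\le Ce^{-L}$ and $-S'/S=\tanh(D/2-z)$.
\end{proof}

By symmetry, the corresponding statements hold below $x_0$, with $D_-$ and $A_-$.

\section{The Toda system}\label{sec:toda}

In this section we prove the following estimate, which is valid in all dimensions.

\begin{prop}\label{prop:toda}
At every $x_0\in Z\cap B_{7R/8}$,
\begin{equation}\label{toda}
H=\frac{p_+-p_-}{\sigma}+O(\eps^2)+o(p).
\end{equation}
Moreover, for fixed $L\geq1$ and $\theta\in(0,1)$, and $\eps$ small depending on them,
\begin{equation}\label{holder}
\|\nabla\nu\|^2_{L^\infty(B_L(x_0))}+\|H\|_{C^\theta(B_L(x_0))}\le C(L,\theta)\big(\eps^2+p(x_0)\big).
\end{equation}
\end{prop}

We use coordinates adapted to $x_0$, and $D_\pm$, $p_\pm$ now denote the values at $x_0$. Put
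\[
h:=\min\{D_+/2,\ D_-/2,\ |\log\eps|\}-1,\qquad m:=e^{-h},\qquad w:=1-u^2.
\]
Then $m=o(1)$ and $m^2\simeq\eps^2+p$. By Lemma \ref{lem:gap}, in $\{|y|\le\ell/2,\ |z|\le h+1\}$ we have
\begin{equation}\label{slab}
u=g(z)+o(1),\qquad w\simeq e^{-|z|},\qquad|\nabla u|\le Cw,\qquad|\nabla'u|=o(w).
\end{equation}
By \eqref{ratio}, we also have
\begin{equation}\label{monotone}
u_z\ge cw\qquad\text{in the closure of }\cT:=\{|y|<\ell/4,\ |z|<h\}.
\end{equation}

To localize in $y$ we use the weight $\Theta=\exp(a\sqrt{1+|y|^2})$. The first two derivatives of $\Theta$ are $O(a\Theta)$, and those of $\Theta^2$ are $O(a\Theta^2)$. We fix $a>0$ small enough for \eqref{super1} and \eqref{super2} below. For $|y|\ge\ell/4$, $\Theta$ exceeds any power of $1/\eps$. For this reason the lateral boundary condition will hold automatically in both comparison arguments.

\subsection{Horizontal derivatives}

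\begin{lem}\label{lem:horizontal}
In $\cT$,
\[
|\nabla'u|+|\nabla\nabla'u|\le C\eps\,\Theta\,w^{1/2}+o(m)\,(m/w)^{1/2}.
\]
\end{lem}

\begin{proof}
Let $\{z=f_0(y)\}$ be the sheet through $0$ and let $\Omega=\{|y|<\ell/2,\ f_0(y)<z<h+1\}$. For $i<n$, $\partial_iu$ is annihilated by $\Delta-W''(u)$. Let $\chi_\pm(z)\simeq e^{\pm z/2}$ be the functions in Lemma \ref{lem:chi}. Since $W''(u)=W''(g(z))+o(1)$, for $a$ small we have in $\Omega$
\begin{equation}\label{super1}
\big(\Delta-W''(u)\big)(\Theta\chi_-)<0,\qquad\big(\Delta-W''(u)\big)\chi_+<0.
\end{equation}
Fix $\delta>0$ and put $\beta=C_2\eps\Theta\chi_-+\delta m^{3/2}\chi_+$. On the bottom of $\Omega$ we have $|\partial_iu|=|u_z\partial_if_0|\le C\eps|y|\le C\eps\Theta$. On the top, $|\partial_iu|=o(m)$ by \eqref{slab}, while $m^{3/2}\chi_+\simeq m$. So $|\partial_iu|\le\beta$ on $\partial\Omega$, for a suitable constant $C_2$ and $\eps$ small.

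As $\beta$ is a positive strict supersolution, $\pm\partial_iu/\beta$ has no positive interior maximum. Hence $|\partial_iu|\le\beta$ in $\Omega$. Since $\delta$ is arbitrary, this is the claimed bound on $\nabla'u$ above the sheet. It holds below the sheet by symmetry. The interior gradient estimate for $\partial_iu$ on unit balls gives the bound on $\nabla\nabla'u$.
\end{proof}

\subsection{Modica's function}
In $\cT$ define
\[
P:=\frac12|\nabla u|^2-W(u),\qquad\cL:=\Delta-\frac{2W'(u)}{u_z}\,\partial_z.
\]
The coefficients of $\cL$ are bounded, by \eqref{monotone}. From the equation for $u$,
\[
\Delta P=|\nabla^2u|^2-W'(u)^2,\qquad P_z=\nabla'u\cdot\nabla'u_z-u_z\Delta'u.
\]
Substitute $u_{zz}=W'(u)-\Delta'u$ in the first formula. The terms linear in $\Delta'u$ cancel in $\cL P$, and we obtain
\begin{equation}\label{LP}
\cL P=|\nabla'\nabla'u|^2+2|\nabla'u_z|^2+(\Delta'u)^2-\frac{2W'(u)}{u_z}\,\nabla'u\cdot\nabla'u_z.
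\end{equation}

Next, for any $C^2$ function $\Phi$,
\[
\cL\,\Phi(u)=\Phi''(u)|\nabla u|^2-\Phi'(u)W'(u).
\]
We use two choices. The first is $G(s):=\sigma^{-1}\int_{-1}^sF$. Since $W'=FF'$, it gives
\begin{equation}\label{LG}
\cL\,G(u)=\frac2\sigma F'(u)P.
\end{equation}
The second is $1-s^2$. Since $sW'(s)\le-cs^2(1-s^2)$, it gives, with \eqref{monotone},
\[
\cL w=-2|\nabla u|^2+2uW'(u)\le-cw^2-cu^2w=-cw.
\]
Using $|\nabla w|\le Cw$ and taking $a$ small, we deduce
\begin{equation}\label{super2}
\cL(\Theta^2w)\le-c\,\Theta^2w,\qquad\cL(1/w)\ge-w^{-2}\cL w\ge c/w.
\end{equation}

Finally we compute the boundary values of $P$. On $\{z=h\}$, Lemma \ref{lem:gap} gives $1-u=S+o(m)$ and $\nabla u=-S'e_n+o(m)$, with $S\simeq m$. So $P=\frac12(S'^2-S^2)+o(m^2)$ there, and $\frac12(S'^2-S^2)=-p_+$. Together with the symmetric statement,
\begin{equation}\label{Pboundary}
P=-p_\pm+o(m^2)\qquad\text{on }\{|y|\le\ell/4,\ z=\pm h\}.
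\end{equation}
Also $P=o(w)$ in $\cT$, because $P=O(w^2)$, and $P=o(1)$ for bounded $z$.

\subsection{Proof of Proposition \ref{prop:toda}}
Consider
\[
\widetilde P:=P+p_-+(p_+-p_-)G(u).
\]
As $G(-1)=0$ and $G(1)=1$, \eqref{Pboundary} shows that $\widetilde P=o(m^2)$ on the top and bottom of $\cT$. By \eqref{LP}, \eqref{LG} and Lemma \ref{lem:horizontal},
\begin{equation}\label{LPtilde}
|\cL\widetilde P|\le\big(C\eps^2+o(m^2)\big)\Theta^2w+o(m^2)\,\frac mw\qquad\text{in }\cT.
\end{equation}
Choose a constant $C_3$ with $C_3-m/w\ge1$ in $\cT$. For fixed $\delta>0$ put
\[
\beta=(C_4\eps^2+\delta m^2)\,\Theta^2w+\delta m^2\Big(C_3-\frac mw\Big).
\]
By \eqref{super2}, for a suitable constant $C_4$ and $\eps$ small, $\cL\beta\le-|\cL\widetilde P|$ in $\cT$ and $\beta\ge|\widetilde P|$ on $\partial\cT$. The maximum principle gives $|\widetilde P|\le\beta$ in $\cT$.

Since $\delta$ is arbitrary, $|\widetilde P|+|\cL\widetilde P|\le C(L)\eps^2+o(m^2)$ in $B_{L+1}$. The interior $W^{2,s}$ estimate \cite[Theorem 9.11]{GT}, with $s=n/(1-\theta)$, and Morrey's embedding yield
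\[
\|\widetilde P\|_{C^{1,\theta}(B_L)}\le C(L,\theta)\eps^2+o(m^2).
\]
On the other hand, $\nabla u\cdot\nabla P=\nabla^2u(\nabla u,\nabla u)-|\nabla u|^2\Delta u=-|\nabla u|^3H$. Hence
\[
H=\frac{p_+-p_-}{\sigma}\,\frac{F(u)}{|\nabla u|}-\frac{\nabla u\cdot\nabla\widetilde P}{|\nabla u|^3}.
\]
In $B_L$ we have $u_z\ge c(L)$ and $F(u)/|\nabla u|=1+o(1)$. This proves \eqref{toda} and the bound on $H$ in \eqref{holder}. Finally, $\nu$ is a smooth function of $\nabla'u/u_z$, so Lemma \ref{lem:horizontal} gives $|\nabla\nu|\le C(L)m$ in $B_L$.\qed

\section{Reduction to a stable Liouville inequality}\label{sec:stability}

In this section we consider a sequence of solutions with $\eps\to0$, points $x_0\in Z$ and numbers $\kappa\to0$. We fix $K\ge2$, put $r=K\kappa^{-1/2}$, and assume that in coordinates adapted to $x_0$
\begin{equation}\label{setting}
\eps^2=o(\kappa),\qquad\cC_{8r}\subset B_{7R/8},\qquad p_+(x_0)\ge\kappa/2,\qquad p\le8\kappa\ \text{ on }Z\cap\cC_{8r}.
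\end{equation}
Here $B_{7R/8}$ is the original ball. The terms $o(1)$ now refer to this sequence and may depend on $K$, but the constants $c,C$ do not depend on $K$.

Since $\eps r=o(1)$, the sheets $\Gamma_\alpha=\{z=f_\alpha(y)\}$ given by Lemma \ref{lem:sheets} for $\cC_{4r}$ have slope $o(1)$. Number them upwards, with $x_0\in\Gamma_0$. We have $D_+(x_0)\le|\log\kappa|+C=o(r)$. So $\Gamma_1$ exists, $f_0$ and $f_1$ are $o(r)$, and $u>0$ between $\Gamma_0$ and $\Gamma_1$. Define
\[
\Sigma:=\Gamma_0\cap\{|y|<r\},\qquad\rho:=\dist(\cdot,\Gamma_1)\big|_\Sigma,\qquad V:=\frac{4A_+^2}{\sigma}e^{-\rho}.
\]
As $\rho=o(R)$ and $|\nabla^2f_1|\le C\eps$, each $x\in\Sigma$ has a unique nearest point $\hat x\in\Gamma_1$, and $x=\hat x+\rho(x)\nu(\hat x)$.

A ray leaving one of $\Gamma_0,\Gamma_1$ in the direction $\nu$ is almost vertical, so it next meets $Z$ on the other one. Therefore
\begin{equation}\label{Drho}
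D_+(x)\ge\rho(x),\qquad D_+(\hat x)\ge\rho(x),\qquad D_+(\hat x)=\rho(x)\ \text{ if }\rho(x)\le10\ell.
\end{equation}
If $\rho(x)\le\ell$, we also have $D_+(x)=\rho(x)+o(1)$. Indeed, in coordinates adapted to $x$, the sheets in $\cC_{11\ell}$ have oscillation $o(1)$. From \eqref{setting}, \eqref{Drho} and $e^{-10\ell}=o(\kappa)$ we get
\begin{equation}\label{Vbounds}
V\le C\kappa\ \text{ on }\Sigma,\qquad V(x_0)\ge c\kappa.
\end{equation}

\subsection{The differential inequality}

\begin{lem}\label{lem:liouville}
On $\Sigma$ we have $\Delta_\Sigma\rho\le V+o(\kappa)+C\eps|\nabla_\Sigma\rho|^2$.
\end{lem}

\begin{proof}
Let $d_1=\dist(\cdot,\Gamma_1)$, and let $k_i=O(\eps)$ be the principal curvatures of $\Gamma_1$ at $\hat x$, with the sign convention $\sum k_i=H(\hat x)$. The Hessian of $d_1$ at $x$ has the eigenvalue $0$ in the direction $\nabla d_1=\nu(\hat x)$, and its other eigenvalues are $k_i/(1+\rho k_i)\le k_i$; see \cite[Lemma 14.17]{GT}. Hence at $x$
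\[
\Delta d_1\le H(\hat x),\qquad|\nabla^2d_1(\nu,\nu)|\le C\eps|\nabla_\Sigma\rho|^2,\qquad\nu\cdot\nabla d_1=-\sqrt{1-|\nabla_\Sigma\rho|^2}.
\]
Since $|H(x)|\le C\eps$, it follows that
\[
\Delta_\Sigma\rho=\Delta d_1-\nabla^2d_1(\nu,\nu)-H\,\nu\cdot\nabla d_1\le H(\hat x)+H(x)+C\eps|\nabla_\Sigma\rho|^2.
\]
By \eqref{toda}, \eqref{setting} and \eqref{Drho}, both $H(x)$ and $H(\hat x)$ are at most $V(x)/2+o(\kappa)$. Here we have discarded the terms $-p_-/\sigma\le0$.
\end{proof}

\subsection{The stability inequality}

\begin{prop}\label{prop:stability}
Fix $\lambda\in(0,1)$. For all Lipschitz functions $\eta$ with compact support in $\Sigma$,
\[
\lambda\int_\Sigma V\eta^2\le(1+o(1))\int_\Sigma|\nabla_\Sigma\eta|^2+o(\kappa)\int_\Sigma\eta^2.
\]
\end{prop}

\begin{proof}
We view $\eta$ and $V$ as functions of $y$. The metric of $\Sigma$ is $\delta_{ij}+o(1)$, so by \eqref{Vbounds} it suffices to prove the inequality for the Euclidean metric. Constants in this proof may depend on $\lambda$. Let $\xi=\eta(y)\zeta(z)$, where $\zeta\in C_0^\infty(-r,r)$, $0\le\zeta\le1$, $\zeta=1$ on $[-r/2,r/2]$ and $\zeta'^2\le C\kappa$.

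\smallskip
{\bf Step 1. An exact Jacobi field.} Let $\phi=u_z$. It is positive on $\Gamma_0$ and $\Gamma_2$, and negative on $\Gamma_{-1}$ and $\Gamma_1$. In $\cC_r$ define
\[
\psi_0:=\begin{cases}
\max\{\phi,0\},&f_{-1}<z\le f_0,\\
|\phi|,&f_0<z<f_1,\\
\max\{-\phi,0\},&f_1\le z<f_2,\\
0,&\text{elsewhere},
\end{cases}
\]
with $f_{-1}=-\infty$ or $f_2=\infty$ if the corresponding sheet does not exist. This is a Lipschitz function, equal to $|\phi|$ on a union of nodal domains of $\phi$ and to zero elsewhere. Multiplying $\Delta\phi=W''(u)\phi$ by $\operatorname{sgn}(\phi)\psi_0\xi^2$ and integrating by parts gives
\[
Q(\psi_0\xi)=\int\psi_0^2|\nabla\xi|^2.
\]

Fix $L$ large. By \eqref{close}, $\psi_0=g'(\pm(z-f_\alpha))+o(1)$ for $|z-f_\alpha|\le L$ and $\alpha=0,1$, while $\psi_0=0$ for $|z-f_\alpha|\le L$ and $\alpha=-1,2$. Since $\dist(x,Z)\ge\frac12\min_\alpha|z-f_\alpha(y)|$ in $\cC_r$, \eqref{decay} shows that the rest of a vertical line contributes at most $Ce^{-L/2}$ to $\int\psi_0^2\,dz$. Hence, uniformly in $y$,
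\[
\int_{|z|<r}\psi_0^2\,dz=2\sigma+o(1),\qquad\int_{r/2<|z|<r}\psi_0^2\,dz=o(1).
\]
Consequently
\begin{equation}\label{step1}
Q(\psi_0\xi)\le(2\sigma+o(1))\int|\nabla\eta|^2dy+o(\kappa)\int\eta^2dy.
\end{equation}

\smallskip
{\bf Step 2. The gain at the corner.} Let
\[
E:=\{|y|<r,\ f_0<z<f_1,\ |\phi|<\lambda F(u)\},
\]
and let $E_y$ be its vertical slices. Write $\cE(f)=|\nabla f|^2+W''(u)f^2$. We claim that, uniformly in $y$,
\begin{gather}
\int_{E_y}\big[\cE(\lambda F(u))-\cE(\phi)\big]dz=-2\lambda\sigma V(y)+o(\kappa),\label{gain}\\
\int_{E_y}\big[F(u)^2+|\nabla(F(u))|^2+\phi^2+|\nabla\phi|^2\big]dz\le C\kappa.\label{size}
\end{gather}
Let $x=(y,f_0(y))$, and consider the vertical segment from $x$ to $(y,f_1(y))$. Its length is $(1+o(1))\rho(x)$.

Suppose first that $\rho(x)\le\ell/2$. Lemma \ref{lem:gap} at $x$ then applies along the whole segment, with $D=\rho(x)+o(1)$. Let $\tilde z$ be the height in coordinates adapted to $x$, and put $s=\tilde z-D/2$. On the segment $dz=(1+o(1))ds$, and
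\[
S=\mu\cosh s,\qquad\text{where }\mu^2=4A_+^2e^{-D}=(1+o(1))\sigma V(y).
\]
By \eqref{ratio}, $s$ is bounded on $E_y$, and $E_y$ coincides with $\{|\tanh s|<\lambda\}$ up to a set of length $o(1)$. For bounded $s$ we have $W''(u)=1+o(1)$ and $F'(u)=-1+o(1)$. So \eqref{profile} shows that
\[
F(u),\ |\nabla\phi|=\mu\big(\cosh s+o(1)\big),\qquad|\nabla(F(u))|,\ |\phi|=\mu\big(|\sinh s|+o(1)\big).
\]
This gives \eqref{size}. It also gives \eqref{gain}, because
\[
(\lambda^2-1)\int_{|\tanh s|<\lambda}(\cosh^2s+\sinh^2s)\,ds=(\lambda^2-1)\frac{2\lambda}{1-\lambda^2}=-2\lambda.
\]

If $\rho(x)>\ell/2$, then $D_+\ge\ell/3$ at both ends of the segment. Applying \eqref{ratio} at each end, we see that $E_y$ stays at distance at least $\ell/10$ from both. By \eqref{decay}, the two integrals are $O(e^{-c\ell})=o(\kappa)$, and so is $V(y)$. The claim is proved.

\smallskip
{\bf Step 3. The test function.} Let $\psi=\max\{|\phi|,\lambda F(u)\}$ for $f_0<z<f_1$, and $\psi=\psi_0$ elsewhere. It is Lipschitz, since $|\phi|>\lambda F(u)$ on $\Gamma_0\cup\Gamma_1$. It differs from $\psi_0$ only on $E$, where $\zeta=1$. Expand
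\[
\cE(f\eta)=\eta^2\cE(f)+2f\eta\,\nabla f\cdot\nabla\eta+f^2|\nabla\eta|^2
\]
for $f=\lambda F(u)$ and for $f=|\phi|$. By \eqref{size}, the integrals of the last two terms over $E_y$ are bounded by
\[
C\kappa\big(|\eta||\nabla\eta|+|\nabla\eta|^2\big)\le C\kappa^{3/2}\eta^2+C\kappa^{1/2}|\nabla\eta|^2.
\]
Stability, \eqref{step1} and \eqref{gain} now give
\[
0\le Q(\psi\xi)\le(2\sigma+o(1))\int|\nabla\eta|^2dy+o(\kappa)\int\eta^2dy-2\lambda\sigma\int V\eta^2dy.\qedhere
\]
\end{proof}

\section{The distance bound}\label{sec:distance}

\begin{prop}\label{prop:distance}
If $n\le10$ and $\eps$ is small, then $p\le C\eps^2$ on $Z\cap B_{3R/4}$. Equivalently, $D_\pm\ge2|\log\eps|-C$ there.
\end{prop}

\begin{proof}
{\bf Step 1. Choice of a point.} If the statement is false, there is a sequence of solutions with $\eps\to0$ and
\[
M:=\sup_{x\in Z\cap B_{7R/8}}\big(7R/8-|x|\big)^2p(x)\to\infty.
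\]
Choose $x_0$ such that $s=7R/8-|x_0|$ and $\kappa=p(x_0)$ satisfy $s^2\kappa\ge M/2$. Then $\kappa\to0$, $\eps^2=o(\kappa)$, $\kappa^{-1/2}=o(s)$, and $p\le8\kappa$ on $Z\cap B_{s/2}(x_0)$. By symmetry we may assume $p_+(x_0)\ge\kappa/2$ along a subsequence. So for each fixed $K\ge2$, \eqref{setting} holds for small $\eps$, and Section \ref{sec:stability} applies. Below, all integrals and derivatives are taken on $\Sigma$. Note that $o(\kappa)\le r^{-2}$ for small $\eps$, because $K$ is fixed.

\smallskip
{\bf Step 2. Farina's estimate.} Take $q=9/5$ and $\lambda=19/20$, so that $q^2/\lambda<2q$. For a cutoff function $\eta$ put
\[
I=\int V^{2q}|\nabla\rho|^2\eta^2,\qquad J=\int V^{2q+1}\eta^2,\qquad Y=\int V^{2q}\big(|\nabla\eta|^2+r^{-2}\eta^2\big).
\]
Multiply the inequality of Lemma \ref{lem:liouville} by $V^{2q}\eta^2$ and integrate by parts, using $\nabla V=-V\nabla\rho$. Then apply Proposition \ref{prop:stability} to $V^q\eta$. We obtain, respectively,
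\[
(2q-o(1))I\le J+2\sqrt{IY}+Y,\qquad\lambda J\le(q^2+o(1))I+C\sqrt{IY}+CY.
\]
As $q^2/\lambda<2q$, these imply $I+J\le CY$.

Choose $\eta=\eta_0^{2q+1}$, where $\eta_0$ has compact support in $\Sigma$, $0\le\eta_0\le1$, $\eta_0=1$ for $|y|\le r/2$, and $|\nabla\eta_0|\le C/r$. Then
\[
\int(V\eta_0^2)^{2q+1}\le Cr^{-2}\int(V\eta_0^2)^{2q},
\]
and H\"older's inequality gives
\begin{equation}\label{farina}
\int_{\{|y|<r/2\}}V^{2q+1}\le Cr^{n-1-2(2q+1)}.
\end{equation}

\smallskip
{\bf Step 3. The mean value inequality.} By Lemma \ref{lem:liouville} and \eqref{Vbounds},
\[
\Delta V=V\big(|\nabla\rho|^2-\Delta\rho\big)\ge-C\kappa V.
\]
Recall that a nonnegative $C^2$ function $v$ with $\Div(\mathbf a\nabla v)\ge-Cv$ in the unit ball, where $\mathbf a$ is bounded and uniformly elliptic, satisfies $v(0)^\gamma\le C'\int v^\gamma$ for each $\gamma>1$. The constant $C'$ depends only on $\gamma$, $C$, the dimension and the bounds for $\mathbf a$; see \cite[Theorem 8.17]{GT}, adding a dummy variable in dimension one. Apply this to $V$ on $\{|y|<\kappa^{-1/2}\}$, after rescaling. With \eqref{Vbounds} and \eqref{farina} we get
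\[
c\kappa^{2q+1}\le V(x_0)^{2q+1}\le C\kappa^{\frac{n-1}2}\int_{\{|y|<r/2\}}V^{2q+1}\le C\kappa^{2q+1}K^{n-1-2(2q+1)}.
\]
For $n\le10$ the exponent of $K$ is at most $9-46/5<0$. Since $c$ and $C$ do not depend on $K$, a large $K$ gives a contradiction.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
Constants may now depend also on $b_1$ and $\theta$. Let $x\in B_{2R/3}$ with $|u(x)|\le1-b_1$. By \eqref{decay}, $B_1(x)\subset B_L(x_0)$ for some $x_0\in Z\cap B_{3R/4}$, with $L$ independent of $x$ and $\eps$. By \eqref{close}, $\nabla u\ne0$ in $B_1(x)$. Propositions \ref{prop:toda} and \ref{prop:distance} give
\[
\|\nabla\nu\|_{L^\infty(B_1(x))}\le C\eps,\qquad\|H\|_{C^\theta(B_1(x))}\le C\eps^2.
\]
In the original variables, for $x,x'\in\{|u_\eps|\le1-b_1\}\cap B_{2/3}$ this yields
\[
|B(u_\eps)(x)|\le C,\qquad|H_\eps(x)|\le C\eps,\qquad|H_\eps(x)-H_\eps(x')|\le C\eps^{1-\theta}|x-x'|^\theta.
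\]
For $|x-x'|\ge\eps$ the last inequality follows from the one before it. This proves \eqref{Hbound}.

Let $|t|\le1-b_1$. By the bound on $B(u_\eps)$, through each point of $\{u_\eps=t\}\cap B_{1/2}$ the level set contains the graph of a function $f$ over a disc of fixed radius in its tangent plane, with $\|f\|_{C^2}\le C$. This function solves
\[
\sum_{i,j}\Big(\delta_{ij}-\frac{f_if_j}{1+|\nabla f|^2}\Big)f_{ij}=-\sqrt{1+|\nabla f|^2}\;H_\eps.
\]
The coefficients are uniformly elliptic and uniformly Lipschitz, and the right hand side is bounded in $C^\theta$. The interior Schauder estimate \cite[Theorem 6.2]{GT} bounds $f$ in $C^{2,\theta}$ on the concentric disc of half the radius. This is the required bound on the second fundamental form.
\end{proof}

\appendix
\section{The one dimensional solution}\label{sec:app}

The assumptions on $W$ imply that $F(s)=(1-|s|)+O((1-|s|)^2)$, and that $F'=W'/F$ extends continuously to $[-1,1]$, with $F'(\pm1)=\mp1$. So $v=1-g$ satisfies $v'=-v+O(v^2)$ for $t>0$. It follows that $v$ decays exponentially, and that $(t+\log v)'=O(v)$ is integrable. Using also $g'=F(g)$ and $g''=W'(g)$, we obtain $A_+\in(0,\infty)$ and
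\begin{equation}\label{expansion}
\frac{d^j}{dt^j}\big(1-g(t)-A_+e^{-t}\big)=O(e^{-2t})\qquad\text{for }t\ge0,\quad j=0,1,2.
\end{equation}
The symmetric expansion holds at $-\infty$. In particular $g'\simeq1-g^2\simeq e^{-|t|}$.

\begin{lem}\label{lem:chi}
There are $C^2$ functions $\chi_\pm\simeq e^{\pm z/2}$ on $[-1/2,\infty)$ such that $\chi_\pm''-W''(g)\chi_\pm\le-c\chi_\pm$.
\end{lem}

\begin{proof}
Let $\gamma_\pm=1\mp\frac12$ and
\[
\chi_\pm(z)=g'(z)\int_{-1}^z\frac{e^{-\gamma_\pm t}}{g'(t)^2}\,dt.
\]
Since $g'\simeq e^{-z}$ on $[-1,\infty)$, we have $\chi_\pm\simeq e^{(1-\gamma_\pm)z}=e^{\pm z/2}$ for $z\ge-1/2$. Since $g'''=W''(g)g'$, we have $\chi_\pm''-W''(g)\chi_\pm=-\gamma_\pm e^{-\gamma_\pm z}/g'\le-ce^{\pm z/2}$.
\end{proof}

\end{document}
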